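\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[margin=1.4in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=red!70!black]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\Gamma}
\let\emptyset\varnothing

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Surfaces PHE to graphs: a short proof]{Surfaces proper homotopy equivalent to graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dickmann, Hoganson, and Kwak showed that a surface, possibly of infinite type and with noncompact boundary, is proper homotopy equivalent to a graph exactly when it has nonempty boundary and no boundary isolating curve. We give a short, elementary proof. One direction computes a mod $2$ degree at a single point, in place of compactly supported cohomology at infinity. The other divides a triangulation into finite blocks that collapse independently of one another. Orientability is not needed.
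\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Throughout, a surface is a connected, Hausdorff, second-countable $2$-manifold whose boundary may be empty or noncompact, and a graph is a connected CW complex of dimension one. A map or a homotopy is \emph{proper} if preimages of compact sets are compact. Two spaces are \emph{proper homotopy equivalent} (PHE) if there are proper maps between them, one in each direction, whose two composites are properly homotopic to the identity maps.

A compact surface with boundary can be pushed in from its boundary until only a graph remains. To do this properly on a noncompact surface, one needs boundary to be available near every end. A simple closed curve is \textbf{boundary isolating} if it separates the boundary from a noncompact part of the surface (Definition~\ref{def:isolating}). Dickmann--Hoganson--Kwak proved that, on a surface with boundary, such curves are the only obstruction.

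\begin{theorem}[{\cite[Theorem 1.1]{DHK}}]\label{thm:main}
For a surface $S$, the following are equivalent.
\begin{enumerate}
\item $S$ is PHE to a graph.
\item $\partial S\neq\emptyset$, and no curve in $S$ is boundary isolating.
\end{enumerate}
\end{theorem}

This note gives a simpler proof. For the forward direction, suppose the identity is properly homotopic to a map that factors through a graph. Far beyond a boundary isolating curve there is a point that the curve never crosses during the homotopy. The degree at this point, measured on that side of the curve, cannot change. Yet it is one for the identity and zero for a map through a graph. For the reverse direction, we triangulate $S$ and greedily divide the triangles into finite connected blocks, each with an edge on $\partial S$. All the blocks are then collapsed at once.

\medskip
\textbf{The original proof.}
Theorem~\ref{thm:main} is stated in \cite{DHK} for orientable surfaces. It is used there to map the mapping class group of a surface to that of a graph, as defined by Algom-Kfir--Bestvina \cite{AB}. We are concerned only with Theorem~\ref{thm:main}, and not with the results of \cite{DHK} on those homomorphisms. We know of no other proof of the theorem in the literature.

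The forward direction in \cite[Section 3]{DHK} follows a suggestion of Bestvina. Surfaces without boundary are excluded by Poincar\'e duality and compactly supported cohomology. For the remaining surfaces, the authors define a new invariant as an inverse limit of relative compactly supported cohomology groups, prove that it is a proper homotopy invariant, and compute it. Our obstruction is also two-dimensional, but we evaluate it at one point. Ordinary singular homology then suffices, and one argument covers both cases, with no duality, exhaustion, or inverse limit.

For the reverse direction we keep the plan of \cite[Section 4]{DHK}, which is to cut $S$ into compact pieces that touch $\partial S$ and retract each piece relative to the cuts. There the pieces come from an exhaustion by subsurfaces, and the retraction of a piece is left to the reader \cite[Lemma 4.2]{DHK}. Our pieces are just sets of triangles. They need not be subsurfaces, and each is retracted by removing its triangles one at a time.

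\medskip
\textbf{Degrees, spines, and rayless trees.}
The tools we use are classical. For degrees of proper maps see Epstein \cite{Epstein}. Collapsing a triangulated manifold along trees in its dual graph is a standard way to find a spine; compare Whitehead's theorem that open manifolds have spines \cite[Lemma 2.1]{Whitehead} and Putman's account of it \cite{Putman}. To obtain a proper retraction we need the trees to be finite. The combinatorial statement that provides this, Lemma~\ref{lem:blocks}, is in essence a special case of a theorem of Polat \cite{Polat} and \v{S}ir\'a\v{n} \cite{Siran} on rayless spanning trees (see also \cite{BK}), applied to the dual graph with one extra vertex representing $\partial S$. We prove the case we need directly.

\medskip
\textbf{Outline.}
Section~\ref{sec:prelim} records the two textbook facts that we quote and fixes notation. Section~\ref{sec:not} proves the forward direction of Theorem~\ref{thm:main}, and Section~\ref{sec:yes} proves the reverse direction. No result of \cite{DHK} is used.

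\section{Preliminaries}\label{sec:prelim}

\subsection{Triangulations}

\begin{fact}[{Rad\'o \cite{Rado}; see \cite[Chapter I]{AS}}]\label{fact:rado}
Every surface $S$ has a countable, locally finite triangulation in which $\partial S$ is a subcomplex.
\end{fact}

An edge in $\partial S$ lies on exactly one triangle, which we call a \textbf{boundary triangle}. Every other edge lies on exactly two. The \textbf{dual graph} $D$ has the triangles as its vertices, two being adjacent when they share an edge. It is connected, since $S$ is, and its vertices have valence at most three. We identify a set of triangles with the subgraph of $D$ that it spans.

Suppose an edge $e$ of a triangle $t$ in a simplicial $2$-complex lies on no other triangle. Pushing $t$ in from $e$ onto its other two edges is a strong deformation retraction that removes the interiors of $t$ and $e$. We call this \textbf{collapsing $t$ from $e$}.

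\subsection{Local homology}

All homology is singular homology with coefficients in $\Z/2$.

\begin{fact}[{\cite[Lemma 3.27]{Hatcher}}]\label{fact:class}
Let $Z$ be a surface without boundary, let $C\subset Z$ be compact, and let $x\in C$. Then inclusion induces a surjection
\[
H_2(Z,Z\setminus C)\longrightarrow H_2(Z,Z\setminus\{x\})\cong\Z/2 .
\]
\end{fact}

Concretely, in a triangulation of $Z$, the sum of the triangles that meet $C$ is a relative cycle that maps to the generator.

\section{Surfaces that are not PHE to graphs}\label{sec:not}

We begin with the precise definition, which is \cite[Definition 3.1]{DHK}.

\begin{definition}\label{def:isolating}
A simple closed curve $\alpha\subset S$ is \textbf{boundary isolating} if $S\setminus\alpha$ has two components $Y$ and $Z$, where $Y$ meets $\partial S$, $Z$ does not meet $\partial S$, and $Z\cup\alpha$ is noncompact.
\end{definition}

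The forward direction of Theorem~\ref{thm:main} needs only half of a proper homotopy equivalence.

\begin{proposition}\label{prop:forward}
Let $S$ be a surface and $\G$ a graph. Suppose $f\colon S\to\G$ and $g\colon\G\to S$ are continuous and $gf$ is properly homotopic to the identity. Then $S$ has nonempty boundary and no boundary isolating curve.
\end{proposition}

\begin{proof}
Suppose not. If $S$ has a boundary isolating curve $\alpha$, let $Z$ be as in Definition~\ref{def:isolating}. If $\partial S=\emptyset$, put $Z=S$ and $\alpha=\emptyset$. In both cases $Z$ is a surface without boundary, $Z$ is open in $S$, and $Z\cup\alpha$ is closed in $S$.

Let $h\colon S\times[0,1]\to S$ be a proper homotopy from $h_0=\mathrm{id}$ to $h_1=gf$. Choose a point
\[
x\in Z\setminus h(\alpha\times[0,1]).
\]
This is possible: when $\alpha\ne\emptyset$, the compact set $h(\alpha\times[0,1])$ contains $\alpha$ but cannot contain the closed noncompact set $Z\cup\alpha$. The set of points of $S$ that pass through $x$ during the homotopy is the projection of $h^{-1}(x)$, so it is compact. It contains $x$ and misses $\alpha$. Its intersection $C$ with $Z$ therefore equals its intersection with $Z\cup\alpha$, and so is compact. By construction, $h$ restricts to a homotopy of maps of pairs
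\[
h_t\colon (Z,Z\setminus C)\longrightarrow (S,S\setminus\{x\}).
\]

The inclusion $h_0$ is nonzero on $H_2$, by Fact~\ref{fact:class} and excision. The map $h_1$ factors through the pair $(\G,V)$, where $V=\G\setminus g^{-1}(x)$ is open. But $H_2(\G,V)=0$. Indeed, the boundary of a relative cycle has compact support in $V$. After subdividing finitely many edges, this support lies in a subcomplex $A\subset V$, and $H_2(\G,A)=0$ because $\G$ has no $2$-cells. So $h_1$ is zero on $H_2$, a contradiction.
\end{proof}

\section{Surfaces that are PHE to graphs}\label{sec:yes}

The reverse direction of Theorem~\ref{thm:main} follows from the next statement.

\begin{proposition}\label{prop:reverse}
Let $S$ be a triangulated surface with nonempty boundary and no boundary isolating curve. Then there is a proper strong deformation retraction of $S$ onto a subgraph of its $1$-skeleton.
\end{proposition}

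Fix such a surface $S$, with dual graph $D$. A \textbf{block} is a finite connected subset of $D$ that contains a boundary triangle. The proof has three steps:
\begin{enumerate}
\item restate the hypothesis in terms of $D$,
\item partition $D$ into blocks, and
\item collapse every block.
\end{enumerate}
The first step is the only one that involves curves.

\begin{lemma}\label{lem:reach}
If $F\subset D$ is finite, then every infinite component of $D\setminus F$ contains a boundary triangle.
\end{lemma}

\begin{proof}
Suppose an infinite component $U$ contains none. Gluing the triangles of $U$ along their common edges gives a connected noncompact surface $Z$. Each unglued edge is shared in $S$ with a triangle of $F$, so $\partial Z$ consists of finitely many circles. The natural map $Z\to S$ is proper and embeds the interior of $Z$ in $S\setminus\partial S$. After removing an open collar of $\partial Z$, we may thus regard $Z$ as a subsurface of $S$ that is closed as a subset and disjoint from $\partial S$. Since $S$ is connected and $Z\neq S$, we have $\partial Z\neq\emptyset$.

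If $\partial Z$ has more than one circle, remove from $Z$ an open band around an arc that joins two of them. This merges the two circles, and $Z$ stays connected, closed, and noncompact. Repeating, we may assume that $\partial Z$ is a single circle $\alpha$. A circle in a connected surface has at most two complementary components, so here they are $Z\setminus\alpha$ and $S\setminus Z$. The second contains $\partial S$. Hence $\alpha$ is boundary isolating, a contradiction.
\end{proof}

\begin{lemma}\label{lem:blocks}
The dual graph $D$ can be partitioned into blocks.
\end{lemma}

\begin{proof}
If $D$ is finite, it is itself a block. Otherwise, enumerate the triangles. We choose disjoint blocks $B_1,B_2,\dots$ so that every component of $D_n=D\setminus(B_1\cup\dots\cup B_n)$ is infinite. This condition holds for $D_0=D$.

Given $D_n$, let $t$ be its first triangle and let $U$ be the component of $D_n$ containing $t$. By Lemma~\ref{lem:reach}, there is a path $P$ in $U$ from $t$ to a boundary triangle. Each component of $U\setminus P$ is adjacent to $P$, so there are only finitely many of them. Let $B_{n+1}$ be the union of $P$ and the finite components of $U\setminus P$. This is a block, and every component of $D_{n+1}$ is infinite. The $n$th triangle is used by stage $n$, so the blocks cover $D$.
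\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reverse}]
Partition $D$ into blocks. For a block $B$, let $|B|\subset S$ be the union of its closed triangles. Since $B$ is connected, we can list its triangles as $t_1,\dots,t_m$ so that $t_1$ has an edge $e_1\subset\partial S$ and each later $t_j$ shares an edge $e_j$ with an earlier triangle. An edge lies on at most two triangles, and $e_1$ on only one. So $e_j$ lies on no triangle later than $t_j$ and on no triangle outside $B$.

We can therefore collapse $t_1$ from $e_1$, then $t_2$ from $e_2$, and so on. These $m$ collapses form a strong deformation retraction of $|B|$ onto the graph $\G_B$ obtained from its $1$-skeleton by deleting the open edges $e_1,\dots,e_m$. Every point that $|B|$ shares with another block lies in $\G_B$, and so stays fixed.

Running all these retractions simultaneously defines a map $h\colon S\times[0,1]\to S$. It is continuous because the compact sets $|B|$ form a locally finite cover of $S$. It is proper because it keeps each $|B|$ inside itself: for compact $K\subset S$, the closed set $h^{-1}(K)$ lies in the union of the finitely many sets $|B|\times[0,1]$ for which $|B|$ meets $K$. Thus $h$ is a proper strong deformation retraction of $S$ onto $\G=\bigcup_B\G_B$, which is connected because $S$ is.
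\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:forward} shows that (1) implies (2). Given (2), triangulate $S$ by Fact~\ref{fact:rado} and apply Proposition~\ref{prop:reverse}. The resulting retraction $S\to\G$ and the inclusion $\G\to S$ are proper homotopy inverses, which gives (1).
\end{proof}

\begin{remark}
The closed upper half-plane shows why blocks must be finite. For ease of drawing, tile it by unit squares instead of triangles. Collapsing each vertical column from its bottom edge would leave, in the limit, a disconnected union of vertical rays. Collapsing the finite arches of Figure~\ref{fig:arches} instead gives a proper deformation retraction onto a one-ended tree.
\end{remark}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.6]
\fill[blue!7] (-4,0) rectangle (4,4);
\fill[blue!20] (-3,0) rectangle (3,3);
\fill[blue!7] (-2,0) rectangle (2,2);
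\fill[blue!20] (-1,0) rectangle (1,1);
\draw[gray!60,very thin] (-4.6,0) grid (4.6,4.6);
\foreach \k in {1,2,3,4}{
  \draw[very thick] (\k,0)--(\k,\k)--(-\k,\k)--(-\k,0);
  \draw[->,thick,red!70!black] ({0.5-\k},-0.7)--({0.5-\k},0.5);
}
\draw[very thick] (0,0)--(4.6,0);
\end{tikzpicture}
\caption{Blocks in the half-plane. Each arch is collapsed from its left foot, leaving the bold tree.}
\label{fig:arches}
\end{figure}

Together, the two propositions give slightly more than Theorem~\ref{thm:main}.

\begin{corollary}
If the identity of a surface $S$ is properly homotopic to a map that factors through a graph, then every triangulation of $S$ contains a graph that is a proper strong deformation retract of $S$.
\end{corollary}

\end{document}
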